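\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mult}{{\rm Mult}}
\newcommand{\Inn}{{\rm Inn}}

\title{On the Orders of Nonassociative Moufang and Bol Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the orders of the finite nonassociative Moufang loops. The even orders were found by Chein and Rajah. We show that an odd number occurs if and only if it is divisible by $3^4$, by $p^5$, or by $pq^3$ with $q\equiv 1 \pmod p$, where $p$ and $q$ are primes. This follows from a structure theorem for the minimal nonassociative Moufang loops of odd order.

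We also determine all orders, odd or even, of nonassociative Bol loops and of nonassociative Bruck loops.
\end{abstract}

\section{Introduction}

The following question has accompanied the theory of finite loops since the 1970s, see [C] and the survey [CR].
\medskip\\
{\bf Question (Q)}
{\sl For which $n$ is there a Moufang loop of order $n$ which is not a group?}
\medskip

Here a {\em loop} is a set $X$ with a multiplication and an identity $1$ for which all translations $\lambda_x:y\mapsto xy$ and $\rho_x:y\mapsto yx$ are bijective. It is a {\em Moufang loop} if $(xy)(zx)=(x(yz))x$, and a {\em (right) Bol loop} if $((xy)z)y=x((yz)y)$, for all $x,y,z\in X$. A {\em Bruck loop} is a Bol loop in which inversion is an automorphism. All loops and groups in this paper are finite.

For even $n$ the answer to (Q) is due to Chein and Rajah [CR]: there is such a loop precisely if there is a nonabelian group of order $n/2$. For odd $n$ the main known results are these.
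\begin{itemize}
\item There are nonassociative Moufang loops of order $3^4$ (see [Br]), of order $p^5$ for every prime $p\ge5$ (Wright [W]), and of order $pq^3$ for odd primes with $q\equiv1\pmod p$ (Rajah [R]).
\item Moufang loops of order dividing $p^3$ are groups (Chein [C]), and so are those of order $p^4$ for $p\ge 5$ (Leong [L]).
\item Extending work of Purtill [P], Leong and Rajah [LR] settled the odd orders which are cube-free apart from the smallest prime.
\item Further particular shapes of $n$, such as $pq^3$, $p^3q^3$ and $pq^4$, were treated one at a time by Rajah and his coauthors, see for instance [R] and [ChR].
\end{itemize}
To our knowledge the general odd case has remained open. We show that the known examples account for all orders.

\begin{thm}\label{Moufang}
Let $n$ be odd. There is a nonassociative Moufang loop of order $n$ if and only if $n$ is divisible by one of the following numbers:
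\begin{enumerate}
\item[(a)] $3^4$,
\item[(b)] $p^5$, with $p$ a prime,
\item[(c)] $pq^3$, with $p,q$ primes and $q\equiv 1\pmod p$.
\end{enumerate}
\end{thm}

Together with [CR] this answers (Q). The theorem rests on a structural result which makes no assumption on the factorization of the order. Call a loop {\em minimal} if it is not a group, but all its proper subloops and proper factor loops are groups.

\begin{thm}\label{Minimal}
Let $X$ be a minimal Moufang loop whose order is odd and not a prime power. Then there are primes $p\ne q$ and a normal subloop $S$ such that the following hold.
\begin{enumerate}
\item[(1)] $S$ is a $q$-group and $X/S$ is a nontrivial cyclic $p$-group.
\item[(2)] $|S|\ge q^{2d+1}$, where $d$ is the multiplicative order of $q$ modulo $p$.
\end{enumerate}
\end{thm}

The analogue of (Q) for Bol loops goes back to Burn [Bu]. He proved that Bol loops of order $p$, $2p$ or $p^2$ are groups, and he studied the nonassociative ones of order $8$, $4p$ and $2p^2$. The order $pq$ was treated by Niederreiter and Robinson [NR] and completed by Kinyon, Nagy and Vojt\v{e}chovsk\'y [KNV]. We obtain the answer for every order.

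\begin{thm}\label{Bol}
There is a nonassociative Bol loop of order $n$ if and only if $n$ is divisible by one of the following numbers:
\begin{enumerate}
\item[(a)] $p^3$, with $p$ a prime,
\item[(b)] $pq$, with $p,q$ odd primes and $q\mid p^2-1$,
\item[(c)] $p^2q$, with $p,q$ odd primes and $q\mid p^2+1$,
\item[(d)] $4p$ or $2p^2$, with $p$ an odd prime.
\end{enumerate}
\end{thm}

\begin{coro}\label{Bruck}
There is a nonassociative Bruck loop of order $n$ if and only if $n$ is divisible by one of the numbers in (a), (b) or (c) of Theorem~\ref{Bol}.
\end{coro}

Our method for Bol loops is modelled on the work of Baumeister, Stein and Stroth on Bruck loops of $2$-power exponent [BSS], which in turn builds on [Ba], [G1], [A] and [AKP]. There a loop is replaced by the group generated by its translations, and two features are exploited. The point stabilizer acts on the loop by automorphisms. Moreover the translations yield a normal set of involutions, and one asks which elements of odd order these involutions can invert.

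The first feature is lost in Moufang loops, but a similar property holds on an associative normal subloop with abelian factor loop (Lemma~\ref{auto}). This is enough to turn the associator of a minimal loop into an alternating form. The second feature, combined with the $Z^*$-theorem, yields Theorem~\ref{Bol}. Only Corollary~\ref{Bruck} depends on the classification of the finite simple groups, through [AKP] and [BS].

Section~2 fixes the notation, states the results we quote and constructs the Bol loops we need. Minimal Moufang loops are studied in Section~3, and Bol loops of order not divisible by $4$ in Section~4. The theorems are proved in Section~5.

\section{Loops and their groups}

Maps act on the right. For a loop $X$ let $\Mult(X)=\la\rho_x,\lambda_x:x\in X\ra$, and let $\Inn(X)$ be the stabilizer of $1$ in this group. The group $\Inn(X)$ is generated by the maps
\[ h_{x,y}:=\rho_x\rho_y\rho_{xy}^{-1},\qquad \lambda_x\lambda_y\lambda_{yx}^{-1},\qquad \rho_x\lambda_x^{-1}, \]
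and a subloop is normal if and only if it is $\Inn(X)$-invariant [Br, Chapter IV]. A {\em section} is a factor loop of a subloop. We use the solubility of groups of odd order and the standard facts on coprime action without comment.

\subsection{Moufang loops}

Three elements $x,y,z$ {\em associate} if $(xy)z=x(yz)$.

\begin{lemma}\label{basic} {\rm [Br, Chapter VII]}
Let $X$ be a Moufang loop.
\begin{enumerate}
\item[(1)] Any two elements generate a group, and so do any three elements which associate.
\item[(2)] $\rho_{xyx}=\rho_x\rho_y\rho_x$ and $\lambda_{xyx}=\lambda_x\lambda_y\lambda_x$ for all $x,y\in X$.
\item[(3)] $(xyx)\theta=(x\theta)(y\theta)(x\theta)$ for all $x,y\in X$ and $\theta\in\Inn(X)$.
\end{enumerate}
\end{lemma}

By (1), whether three elements associate does not depend on their order. The {\em nucleus} of $X$ consists of the elements which associate with every pair of elements.

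\begin{lemma}\label{glauberman} {\rm [G2, Theorems 2, 7 and 16]}
Let $X$ be a Moufang loop of odd order.
\begin{enumerate}
\item[(1)] $X$ is soluble, and the order of every subloop divides $|X|$.
\item[(2)] A minimal normal subloop $A$ of $X$ is an elementary abelian group, and $a,b,x$ associate for all $a,b\in A$ and $x\in X$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{euclid}
Let $P$ be a normal subloop of a Moufang loop $X$ such that $X/P$ is a cyclic group. A subloop generated by $k$ elements is generated by $k$ elements of which $k-1$ lie in $P$.
\end{lemma}

\begin{proof}
Replacing a generator $x_i$ by $x_ix_j^{\pm1}$, $j\neq i$, does not change the subloop. Use these replacements to carry out the Euclidean algorithm in $X/P$.
\end{proof}

\subsection{Bol loops and involutions}

We take the terminology from [BSS, Section 2]. A {\em twisted subgroup} of a group $G$ is a subset $K$ with $1\in K$ and $kk'k\in K$ for all $k,k'\in K$. It is closed under powers, and for $k\in K$ we have $kKk=K$, and $k^{-1}K$ is again a twisted subgroup.

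A {\em Bol folder} is a triple $(G,H,K)$ in which $H\le G$ and $K$ is a twisted subgroup which is a right transversal to every conjugate of $H$. It defines a Bol loop on $K$, the product of $k$ and $k'$ being the element of $K\cap Hkk'$. If $G=\la K\ra$ and this loop is a group, then $G$ induces a regular group on the cosets of $H$, so $H$ is normal in $G$.

Every Bol loop $X$ comes from its {\em Baer envelope}, in which $K=\{\rho_x:x\in X\}$, $G=\la K\ra$ and $H$ is the stabilizer of $1$. The next lemma is due to Aschbacher [A], see also [BSS, Section 2.2].

\begin{lemma}\label{tau}
Let $K$ be a twisted subgroup which generates $G$. There is a normal subgroup $\Xi$ of $G$ with $\Xi K=K$ such that $\ov G=G/\Xi$ has an automorphism $\tau$ inverting every element of $\ov K$. Let $G^+=\ov G\la\tau\ra$ be the semidirect product with a group of order $2$. Then $\Lambda=\tau\ov K$ is a normal set of involutions which generates $G^+$.
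\end{lemma}

\begin{proof}
Let $R=\la(k,k^{-1}):k\in K\ra\le G\times G$ and $\Xi=\{g:(g,1)\in R\}$. The group $R$ projects onto both factors and is invariant under their exchange. Hence $\Xi$ is normal, and $R$ induces an automorphism $\tau$ of $\ov G$ with $\tau^2=1$. From $kK=Kk^{-1}$ we get $gK=Kh$ for all $(g,h)\in R$, so $\Xi K=K$. Finally, for $k,k'\in\ov K$ we have $(\tau k)^2=1$, $(\tau k)^\tau=\tau k^{-1}$ and $(\tau k')^k=\tau kk'k$.
\end{proof}

\subsection{Examples}

Bol loops of most of the following orders are well known, see [Bu] and [NR]. The construction in odd order is that of Glauberman [G1].

\begin{lemma}\label{examples}
Each number listed in Theorem~\ref{Bol} is the order of a nonassociative Bol loop. In cases (a), (b) and (c) this loop can be chosen to be a Bruck loop.
\end{lemma}

\begin{proof}
In each case we give a Bol folder in which $G=\la K\ra$ and $H$ is not normal.

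\step1 Order $8$:\\
Let $G=\la s,t\ra\times\la c\ra\cong D_8\times C_2$ with involutions $s,t,c$, and let $z=(st)^2$. Take $H=\la s\ra$ and $K=\la z\ra\{1,sc,t,tc\}$. The transversal property is visible modulo $\la z\ra$. As $K\setminus\{1\}$ is a normal set of involutions, we get a Bol loop of exponent $2$, hence a Bruck loop.

\step2 Order $4p$:\\
Let $G=\la a\ra\rtimes\la e_1,e_2,e_3\ra\cong C_p\rtimes C_2^3$, where $e_1$ inverts $a$ and $e_2,e_3$ centralize it. Take $H=\la e_1e_2e_3\ra$ and $K=\la a\ra\{1,e_1,e_2,e_3\}$. The folder properties are visible modulo $\la a\ra$.

\step3 Order $2p^2$:\\
Let $G=\la a,b,c\ra\rtimes\la t\ra\cong C_p^3\rtimes C_2$, where $t$ inverts $a,b$ and centralizes $c$. Take $H=\la abc\ra$ and $K=\la a,c\ra\cup\la b,c\ra t$. Then $K$ is a twisted subgroup. Both conjugates of $H$ are complements to $\la a,c\ra$ and to $\la b,c\ra$ in $\la a,b,c\ra$, which gives the transversal property.

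\step4 The odd orders:\\
Let $G$ be a group of odd order with an involutory automorphism $\tau$. Put $H=C_G(\tau)$ and $K=\{g\in G:g^\tau=g^{-1}\}$. Then $K$ is a twisted subgroup and a transversal to $H$. As $kK=Kk^{-1}$ for $k\in K$, it is a transversal to every conjugate of $H$. The loop is a Bruck loop, because $\tau$ induces inversion on it. We take $G=V\rtimes\la z\ra$ with $z^\tau=z^{-1}$ as follows.

For the order $p^3$ let $V=\FF_p[T]/(T-1)^3$, let $z$ be multiplication by $T$, and let $\tau$ map $f(T)$ to $-f(T^{-1})$. On the three factors of the $(T-1)$-adic filtration $\tau$ acts as $-1,1,-1$. So $H$ has order $p$ and index $p^3$. It is not central, hence not normal. The set $K$ contains $z$ and the polynomial $1$, and these generate $G$.

For the order $p^jq$ with $q\mid p^{2j}-1$ let $V=\FF_{p^j}^2$, and let $\la z,\tau\ra$ be an irreducible dihedral subgroup of ${\rm GL}_2(p^j)$ of order $2q$. Then $H=C_V(\tau)$ is a line which is not $z$-invariant, $|G:H|=p^jq$, and $G$ is generated by $z$ and $[V,\tau]$.
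\end{proof}

\section{The minimal Moufang loops of odd order}

\subsection{A pairing on a normal subgroup}

In this subsection $X$ is any Moufang loop, and $P$ is a normal subloop such that $P$ is a group and $X/P$ is an abelian group. The first lemma is an application of Bruck's theory of pseudo-automorphisms [Br].

\begin{lemma}\label{auto}
For all $x,y\in X$ the inner mappings $h_{x,y}$ and $\rho_x\lambda_y\rho_x^{-1}\lambda_y^{-1}$ induce automorphisms of $P$.
\end{lemma}

\begin{proof}
The triples $(U,V,W)$ of elements of $\Mult(X)$ with $(sU)(tV)=(st)W$ for all $s,t\in X$ form a group. By the Moufang identity and \ref{basic}(2) it contains
\[ (\lambda_z,\ \rho_z,\ \lambda_z\rho_z)\quad\mbox{and}\quad(\rho_z,\ (\lambda_z\rho_z)^{-1},\ \rho_z^{-1})\qquad(z\in X). \]
Let $\theta$ be one of the two words in the statement. Multiplying these triples according to $\theta$, we obtain a triple $(\theta,V,W)$ in which $V$ acts trivially on the abelian group $X/P$. So $c:=1V\in P$. Setting $s=1$ gives $V=W$, and setting $t=1$ gives $sW=(s\theta)c$. Therefore
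\[ (s\theta)((t\theta)c)=((st)\theta)c. \]
For $s,t\in P$ this is an equation in the group $P$, and $c$ cancels.
\end{proof}

\noindent{\bf Definition}
Let $x\in X$. The {\em pairing of $P$ at $x$} is the map $*:P\times P\to P$ defined by
\[ u(vx)=\big(u\,(u*v)\,v\big)x. \]

\begin{lemma}\label{pairing}
For all $u,u',v,v'\in P$ the following hold.
\begin{enumerate}
\item[(1)] $u*v=1$ if and only if $u,v,x$ associate. In particular $v*v=1$ and $(x^{-1}vx)*v=1$.
\item[(2)] The maps $u\mapsto u(u*v)$ and $v\mapsto(u*v)v$ are automorphisms of $P$ induced by inner mappings of $X$.
\item[(3)] $(uu')*v=(u*v)^{u'}(u'*v)$ and $u*(vv')=(u*v)(u*v')^{v^{-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the definition and \ref{basic}(1). The maps in (2) are the restrictions of $h_{v,x}^{-1}$ and of $\rho_x\lambda_u\rho_x^{-1}\lambda_u^{-1}$, so \ref{auto} applies. The equations in (3) say that these two maps are multiplicative.
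\end{proof}

\subsection{A minimal normal subloop}

For the rest of the section we assume the following.
\medskip\\
{\bf Hypothesis (M)}
{\sl $X$ is a minimal Moufang loop of odd order, $A$ is a minimal normal subloop of $X$, and $\ov X=X/A$.}
\medskip

By \ref{glauberman}, $A$ is an elementary abelian $q$-group for some prime $q$, and $\ov X$ is a nontrivial soluble group. By \ref{basic}(1),
\begin{center}
{\em three elements of $X$ fail to associate if and only if they generate $X$.}
\end{center}

\begin{lemma}\label{supplement}
If $M$ is a subloop with $X=AM$, then $M\cap A$ is normal in $X$.
\end{lemma}

\begin{proof}
As $A$ is an abelian group of odd order, \ref{basic}(3) shows that $\Inn(X)$ acts on $A$ by automorphisms. (This observation is also used in [DV].) Every element of $\Gamma=\Mult(X)$ has the form $\delta\rho_z$ with $\delta\in\Inn(X)$ and $z\in X$. So the stabilizer of $A$ in $\Gamma$ acts on $A$ by affine maps. The elements inducing translations on $A$ form a normal subgroup $\Gamma_0$ of this stabilizer.

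Let $\Delta$ be the core of $\Gamma_0$ in $\Gamma$. Then $g\in\Delta$ if and only if $\rho_zg\rho_z^{-1}\in\Gamma_0$ for all $z\in X$. For $b,c\in A$ we have by \ref{glauberman}(2)
\[ ((cz)b)z^{-1}=c\,(zbz^{-1})\quad\mbox{and}\quad(b(cz))z^{-1}=bc. \]
Hence $\rho_b,\lambda_b\in\Delta$.

Let $z\in X$. As $|M|$ is odd, there is $w\in M$ with $\ov w^2=\ov z$. So $z=wbw$ with $b=w^{-1}zw^{-1}\in A$. Now \ref{basic}(2) gives $\Gamma=\Delta\Gamma_M$, where $\Gamma_M=\la\rho_w,\lambda_w:w\in M\ra$.

Write $\theta\in\Inn(X)$ as $g\gamma$ with $g\in\Delta$ and $\gamma\in\Gamma_M$. Then $1g=1\gamma^{-1}\in M\cap A$. On $A$ the map $g$ is the translation by this element, so it preserves $M\cap A$. The map $\gamma$ preserves $M$, and it preserves $A$ because $\theta$ and $g$ do. Thus $\theta$ preserves $M\cap A$.
\end{proof}

The next statement can also be deduced from Cs\"org\H{o}'s theorem that nontrivial Moufang loops of odd order have a nontrivial nucleus [Cs]. In our situation there is a short direct proof.

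\begin{prop}\label{nuclear}
$A$ is contained in the nucleus of $X$.
\end{prop}

\begin{proof}
Assume that $a,x,y$ do not associate, where $a\in A$. Then $X=A\la x,y\ra$. Let $P/A$ be a normal subgroup of prime index in $\ov X$. Then $P$ is a group, and by \ref{euclid} we may assume $y\in P$.

\step1 No element $b\ne1$ of $A$ associates with $x$ and $y$:\\
Otherwise $M=\la b,x,y\ra$ is a group with $X=AM$ and $M\cap A\neq1$. By \ref{supplement} we get $A\le M$, so $M=X$, a contradiction.

\step2 $y(cx)=(cy)x$ for all $c\in A$:\\
Let $*$ be the pairing of $P$ at $x$, and let $\beta$ be the automorphism $v\mapsto(y*v)v$ of $P$. Thus $y(vx)=(y\cdot v\beta)x$ for $v\in P$. The map $\beta$ fixes $y$ and preserves $A$. For $b\in A$ we obtain
\[ y^2(bx)=y(y(bx))=y\big((y\cdot b\beta)x\big)=(y^2\cdot b\beta^2)x. \]
Write $A$ additively, and let $\eta$ be conjugation by $y$ on $A$. Then $y*b=b(\beta-1)$ and $y^2*b=b(\beta^2-1)$. On the other hand \ref{pairing}(3) gives $y^2*b=b(\beta-1)(\eta+1)$. Hence $(\beta-1)(\beta-\eta)=0$ on $A$. By (1) the map $\beta-1$ is bijective on $A$. So $\beta=\eta$ on $A$, which is the claim.

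\step3 The contradiction:\\
As $\la x^2\ra=\la x\ra$, (2) also holds with $x^2$ in place of $x$. Therefore
\[ (y(ax))x=((ay)x)x=(ay)x^2=y(ax^2)=y((ax)x). \]
So $y,ax,x$ associate, although they generate $X$.
\end{proof}

It follows that $a\mapsto z^{-1}az$ defines an action of $\ov X$ on $A$. The generators $h_{x,y}$ and $\lambda_x\lambda_y\lambda_{yx}^{-1}$ of $\Inn(X)$ fix the nucleus pointwise, so $A$ is an irreducible $\FF_q\ov X$-module. We write it additively when we work in this module, and we write $C_X(A)$ for the preimage of the kernel of the action.

\begin{lemma}\label{values}
Let $P$ be a proper normal subloop with $A\le P$ and $X/P$ cyclic.
\begin{enumerate}
\item[(1)] Every pairing of $P$ takes its values in $A$, and $u*v$ depends only on $\ov u$ and $\ov v$.
\item[(2)] There is $x\in X$ such that the pairing of $P$ at $x$ is nontrivial.
\item[(3)] Suppose $P\le C_X(A)$. Then every pairing of $P$ is biadditive and alternating, and for $w\in P$ the pairings at $x$ and at $wx$ coincide.
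\end{enumerate}
\end{lemma}

\begin{proof}
The values lie in $A$ since $\ov X$ is a group. By \ref{nuclear} the pairing is trivial if one argument is in $A$. Now (1) follows from \ref{pairing}(3). For (2) apply \ref{euclid} to three elements which do not associate.

The first part of (3) follows from \ref{pairing}. As $A\le Z(P)$, both $u(v(wx))$ and $(uv(u*v))(wx)$ are equal to
\[ \big(uvw\,(u*v)(u*w)(v*w)\big)x, \]
where $*$ is the pairing at $x$. This is the second part.
\end{proof}

\subsection{The action on the minimal normal subloop}

Let $\FF$ be an algebraic closure of $\FF_q$.

\begin{prop}\label{cyclic}
$X/C_X(A)$ is cyclic.
\end{prop}

\begin{proof}
Let $P/A$ be a normal subgroup of prime index in $\ov X$, and choose $x$ such that the pairing $*$ of $P$ at $x$ is nontrivial. Then $X=P\la x\ra$. Put $C=C_P(A)$.

\step1 $P/C$ is an abelian $q'$-group:\\
Expand $(uu')*(vv')$ by \ref{pairing}(3), once beginning with the first argument and once with the second. Comparing the results gives
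\[ (u*v')^{v^{-1}u'}=(u*v')^{u'v^{-1}}. \]
So $\ov P'$ fixes every value of the pairing. As $A$ is irreducible, $\ov P'$ acts trivially on $A$. The Sylow $q$-subgroup of $P/C$ now induces a normal $q$-subgroup of an irreducible linear group in characteristic $q$, so it is trivial.

\medskip
If $u*v\ne0$ for some $u,v\in C$, then $X=\la u,v,x\ra$ and the assertion holds. We therefore assume that the pairing vanishes on $C\times C$.

By (1), $A\otimes\FF$ is a direct sum of one-dimensional $P$-modules. Choose one of them, with character $\chi$ and coordinate projection $\pi:A\otimes\FF\to\FF$, such that
\[ g(u,v):=\chi(v)\,\pi(u*v) \]
is not identically zero. By \ref{pairing}(3), $g$ is a cocycle in each argument, that is, a function $f$ with $f(st)=f(s)\chi(t)+f(t)$. We have $g(u,u)=0$, and expanding $g(uv,uv)$ gives $g(v,u)=-g(u,v)$. By (1) a cocycle which vanishes on $C$ is a scalar multiple of $\chi-1$.

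\step2 $\chi\neq1$, and there is a nonzero function $\varphi:C\to\FF$ with $g(c,v)=\varphi(c)(\chi(v)-1)$ for all $c\in C$ and $v\in P$:\\
As $g$ vanishes on $C\times C$, it suffices to show that $g$ does not vanish on $C\times P$. If it did, then $g(u,v)=\kappa(\chi(u)-1)(\chi(v)-1)$ for some $\kappa\in\FF$. But then $g(u,u)=0$ forces $g=0$.

\step3 $\chi(v^x)=\chi(v)$ for all $v\in P$:\\
By \ref{pairing}(1) we have $g(w^x,w)=0$ for every $w\in P$. Choose $c\in C$ with $\varphi(c)\ne0$ and take $w=vc$. Then
\[ 0=g(v^xc^x,vc)=g(v^x,c)+g(c^x,v)=-\varphi(c)(\chi(v^x)-1)+\varphi(c^x)(\chi(v)-1). \]
So the nontrivial character $v\mapsto\chi(v^x)$ is a linear combination of $\chi$ and the trivial character. By the linear independence of characters it is equal to $\chi$.

\medskip
By (3) the $\chi$-eigenspace of $P$ in $A\otimes\FF$ is invariant under $\ov X=\ov P\la\ov x\ra$, and $\ov X$ induces an abelian group on it. Hence $\ov X'$ has nonzero fixed vectors in $A\otimes\FF$, and so in $A$. As $A$ is irreducible, $X/C_X(A)$ is abelian, and then it is cyclic by Schur's Lemma.
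\end{proof}

\section{The Bol loops of order not divisible by 4}

In this section $X$ is a Bol loop of order $n=2^\varepsilon m$, with $m$ odd and $\varepsilon\in\{0,1\}$. Let $(G,H,K)$ be its Baer envelope, and let $\Xi$, $\ov G$, $\tau$, $G^+$ and $\Lambda$ be as in \ref{tau}. So $|\Lambda|=n/|\Xi|$. We write $O(Y)$ for the largest normal subgroup of odd order of a group $Y$.

We use Glauberman's $Z^*$-theorem [G3] in the following form: if $t$ is an involution of $Y$ and $tt^y$ has odd order for all $y\in Y$, then $t$ is central modulo $O(Y)$. For odd $n$ the next lemma is known, see [G2] and [FKP].

\begin{lemma}\label{zstar}
$|G:O(G)|=2^\varepsilon$ and $H\le O(G)$. For $\lambda\in\Lambda$ the number $|\Lambda\cap O(G^+)\lambda|$ divides $m$.
\end{lemma}

\begin{proof}
Let $k,k'\in K$. The twisted subgroup $k^{-1}K$ is sharply transitive on $X$ and is a union of cosets of $\Xi$. It contains the group $\Xi\la k^{-1}k'\ra$, which is therefore semiregular. Hence the order of $(\tau\ov k)(\tau\ov{k'})=\ov k^{-1}\ov{k'}$ divides $|\Lambda|$.

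Suppose that $|\Lambda|$ is odd. By the $Z^*$-theorem the elements of $\Lambda$ are central modulo $O(G^+)$. Their products have odd order, so they all lie in the same coset of $O(G^+)$. Thus $|\ov G|$ is odd, and $|G|_2=|\Xi|_2=2^\varepsilon$.

Suppose that $|\Lambda|$ is even, so that $\varepsilon=1$ and $|\Xi|$ is odd. The sign of a permutation of $X$ induces a $\tau$-invariant character of $\ov G$. We extend it to $G^+$ by giving $\tau$ the sign $1$. A semiregular permutation of even order on $2m$ points is odd. So two elements of $\Lambda$ with the same sign have a product of odd order. Again the elements of $\Lambda$ are central modulo $O(G^+)$, and now they lie in at most two cosets. Thus $|G|_2\le2$, with equality because $n$ divides $|G|$.

In both cases $G$ has a normal $2$-complement, and $|H|$ is odd. The number in the last statement is $|\Lambda|$ in the first case. In the second case $K$ meets each coset of $O(G)$ in $m$ elements, and the number is $m/|\Xi|$.
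\end{proof}

\noindent{\bf Definition}
The odd number $m$ is {\em unlinked} if $q\nmid p^{2j}-1$ whenever $p\neq q$ are primes, $j\ge1$ and $p^jq$ divides $m$. We write $\pi(m)$ for the set of prime divisors of $m$.

\begin{lemma}\label{invert}
Let $m$ be unlinked. Let an involution $\lambda$ act on a group $Y$ of odd order such that $|Y:C_Y(\lambda)|$ divides $m$. Then $[Y,\lambda]$ is a nilpotent $\pi(m)$-group.
\end{lemma}

\begin{proof}
By coprime action we may assume $Y=[Y,\lambda]$. Moreover $|U:C_U(\lambda)|$ divides $m$ for every factor $U$ of a $\lambda$-invariant normal series of $Y$.

Let $V$ be a chief factor of $Y\la\lambda\ra$ inside $Y$, say a $p$-group. Assume that $Y^*=Y/C_Y(V)$ is nontrivial. Its Fitting subgroup $F$ is a $p'$-group. If $\lambda$ centralized $F$, then so would $Y^*=[Y^*,\lambda]$, which gives $Y^*=F$ and then $Y^*=1$. Hence $\lambda$ inverts an element $z$ of order $q$ in $O_q(Y^*)$ for some prime $q\neq p$. In particular $q$ divides $m$.

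The dihedral group $\la z,\lambda\ra$ acts faithfully on $[V,z]$, so $W=[[V,z],\lambda]$ is nonzero. The endomorphism $z+z^{-1}$ commutes with $\lambda$. So it acts on $W$, with an eigenvalue $\zeta+\zeta^{-1}$ for some primitive $q$-th root of unity $\zeta$. Let $j$ be the degree of this eigenvalue over $\FF_p$. Then $j\le\dim W$, so $p^j$ divides $m$. Also $\zeta^{p^j}=\zeta^{\pm1}$, so $q$ divides $p^{2j}-1$. This contradicts the assumption on $m$.

Thus $Y$ is nilpotent. Each Sylow subgroup $Y_p$ satisfies $Y_p=[Y_p,\lambda]$, so $p$ divides $m$ if $Y_p\ne1$.
\end{proof}

\begin{prop}\label{subdirect}
Let $m>1$ be unlinked. Then $X$ embeds in a direct product of Bol loops $X_p$, $p\in\pi(m)$, with $|X_p|=2^\varepsilon m_p$, where $m_p$ is the $p$-part of $m$.
\end{prop}

\begin{proof}
Put $O=O(G)$. By \ref{zstar} we have $\ov O=O(G^+)$, and $G^+/\ov O$ is a $2$-group.

\step1 $\ov O$ is a nilpotent $\pi(m)$-group:\\
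For $\lambda\in\Lambda$ the set $\Lambda\cap\ov O\lambda$ is the $\ov O$-class of $\lambda$, by Sylow's Theorem. By \ref{zstar} and \ref{invert} the normal subgroup $[\ov O,\lambda]$ of $\ov O$ is a nilpotent $\pi(m)$-group. So is the product $N$ of all these subgroups. In $G^+/N$ the normal Hall subgroup $\ov O/N$ is central, hence a direct factor. As $G^+$ is generated by involutions, $\ov O=N$.

\step2 $O$ is nilpotent:\\
The order of $O\cap\Xi$ divides $m$, so $O$ is a $\pi(m)$-group by (1). Let $V$ be a chief factor of $O$ inside $O\cap\Xi$, of order $p^j$. A prime $q\ne p$ dividing $|O:C_O(V)|$ would divide $p^i-1$ for some $i\le j$, which is excluded. So $O$ induces a $p$-group on $V$, and $V$ is central. With (1) the claim follows.

\step3 The embedding:\\
Let $O_p$ and $O_{p'}$ be the Sylow $p$-subgroup and the Hall $p'$-subgroup of $O$, and put $G^*=G/O_{p'}$. For $k\in K$ the set $T=k^{-1}K\cap O$ is a transversal to $H$ in $O$, and it is closed under powers. So the $p$-part of every element of $T$ lies in $T\cap O_p$, and
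\[ |T^*|\le|T\cap O_p|\le|O_p:H\cap O_p|=m_p. \]
Hence $|K^*|\le2^\varepsilon m_p=|G^*:H^*|$. As $G=H^gK$ for all $g\in G$, it follows that $(G^*,H^*,K^*)$ is a Bol folder. Let $X_p$ be its loop. The natural map $K\to K^*$ is a homomorphism from $X$ onto $X_p$. The groups $O_{p'}$ intersect trivially, so these homomorphisms separate the elements of $X$.
\end{proof}

\section{The Proofs of the Theorems}

{\bf Proof of Theorem~\ref{Minimal}.}
We use the notation of Hypothesis (M). If $C_X(A)\ne X$, let $P=C_X(A)$. Otherwise let $P/A$ be any normal subgroup of prime index in $\ov X$. By \ref{cyclic} all parts of \ref{values} apply to $P$. Choose $x$ such that the pairing of $P$ at $x$ is nontrivial, and let $S/A$ be a Sylow $q$-subgroup of $\ov P$.

\step1 We may assume that $\ov x$ normalizes $\ov S$, and that $u,v,x$ do not associate for some $u,v\in S$:\\
The pairing is biadditive with values in $A$. So it factors through the largest elementary abelian $q$-quotient of $\ov P$, and $\ov S$ maps onto this quotient. Hence the pairing is nontrivial on $S\times S$. By the Frattini argument there is $w\in P$ such that $\ov{wx}$ normalizes $\ov S$. By \ref{values}(3) we may replace $x$ by $wx$.

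\step2 We may assume in addition that the order of $x$ is a power of a prime $p$:\\
Let $T$ be the set of elements of $\la x\ra$ which associate with $u$ and $v$. These are the fixed points of $h_{u,v}$ in $\la x\ra$, so $T$ is a twisted subgroup by \ref{basic}(3). Since $\la x\ra$ is abelian of odd order, $st=s^{1/2}ts^{1/2}\in T$ for $s,t\in T$. So $T$ is a proper subgroup of $\la x\ra$. Replace $x$ by one of its primary components outside $T$.

\medskip
Now $X=\la u,v,x\ra$, so $\ov X=\ov S\la\ov x\ra$ and $S$ is normal in $X$. As $|X|$ is not a prime power, $p\ne q$, and part (1) of the theorem holds.

Let $*$ be the pairing at the new element $x$. It induces a nonzero alternating bilinear map $V\times V\to A$, where $V=\ov S/\Phi(\ov S)$. Let $\sigma$ be the linear map induced by $x$ on $V$. It is diagonalizable over $\FF$. We extend $*$ bilinearly to $V\otimes\FF$.

\step3 The pairing is nonzero on some eigenspace $V_\alpha$ of $\sigma$ in $V\otimes\FF$:\\
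By \ref{pairing}(1) we have $(s\sigma)*s=0$ for all $s\in V$. Polarizing gives
\[ (s\sigma)*t=-(t\sigma)*s=s*(t\sigma)\qquad(s,t\in V). \]
So eigenspaces for different eigenvalues are orthogonal to each other, and the claim follows.

\step4 $\alpha\ne1$:\\
Assume $\alpha=1$. By coprime action $C_{\ov S}(\ov x)$ maps onto $C_V(\sigma)$. So we can choose $u,v\in S$ with $u*v\ne0$ such that $\ov u$ and $\ov v$ commute with $\ov x$. Then $\ov X=\la\ov u,\ov v\ra\times\la\ov x\ra$, and the images of $u$ and $v$ form a basis of $V$. Hence the preimage $P_1$ of $\Phi(\ov S)\la\ov u,\ov x\ra$ is a normal subloop of index $q$.

Let $\diamond$ be the pairing of $P_1$ at $v$, and put $a=u\diamond x\in A$. As $u,x,v$ do not associate, $a\ne0$. From \ref{pairing}, \ref{values}(1) and $\ov{ux}=\ov{xu}$ we get
\[ a^x=(ux)\diamond x=(xu)\diamond x=a. \]
Now \ref{pairing}(3) gives $u\diamond x^k=ka$ for all $k\ge1$. Take for $k$ the order of $x$. It is prime to $q$, so $a=0$, a contradiction.

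\step5 Part (2) of the theorem holds:\\
As the pairing is alternating, $\dim V_\alpha\ge2$. By (4) the order of $\alpha$ is a nontrivial power of $p$. So $\alpha$ has at least $d$ conjugates over $\FF_q$, and they are eigenvalues of $\sigma$ of the same multiplicity. Therefore $\dim V\ge2d$, and $|S|\ge|A||V|\ge q^{2d+1}$.
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem~\ref{Moufang}.}
The numbers $3^4$, $p^5$ for $p\ge5$, and $pq^3$ for odd primes with $q\equiv1\pmod p$ are orders of nonassociative Moufang loops, by [Br], [W] and [R]. Direct products with cyclic groups give all their multiples.

Conversely, take a nonassociative Moufang loop of odd order $n$, and let $X$ be a nonassociative section of it of least order. Then $X$ is minimal, and $|X|$ divides $n$ by \ref{glauberman}(1). If $|X|$ is a prime power, then (a) or (b) holds by the results of [C] and [L] quoted in the introduction. Otherwise $pq^{2d+1}$ divides $n$, with $p,q,d$ as in Theorem~\ref{Minimal}. If $d=1$ we have (c), and if $d\ge2$ we have (b).
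\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem~\ref{Bol}.}
Existence follows from \ref{examples} by taking direct products with cyclic groups.

Let $X$ be a Bol loop whose order $n$ is divisible by none of the listed numbers. Loops of order at most $4$ are groups, so let $n>4$. By (a) and (d) we have $n=2^\varepsilon m$ with $\varepsilon\le1$ and $m>1$ odd. Moreover $2^\varepsilon m_p\in\{p,p^2,2p\}$ for every $p\in\pi(m)$. As $m$ is cube-free, (b) and (c) show that $m$ is unlinked. By \ref{subdirect}, $X$ embeds in a direct product of Bol loops of orders $p$, $p^2$ or $2p$. These are groups by [Bu], so $X$ is a group.
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Corollary~\ref{Bruck}.}
Existence follows again from \ref{examples}. For the converse we quote three results on Bruck loops.
\begin{itemize}
\item The order of a subloop divides the order of the loop [BS].
\item A soluble Bruck loop is the direct product of a loop of $2$-power order and a loop of odd order [AKP, Theorem 2].
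\item Let $Y$ be an insoluble Bruck loop whose proper sections are soluble. Let $(G,H,K)$ be its Baer envelope and $J=O_2(G)$. Then $\Xi=1$, $\tau\in O_2(G^+)$, $F^*(G)=J$ and $G/J\cong{\rm PGL}_2(2^e+1)$ with $e\ge2$. Moreover $|Y|=n_12^e(2^{e-1}+1)$, where $n_1$ is a power of $2$ and $n_1=|K\cap kJ|$ for $k\in K\setminus J$. See [AKP, Theorem 3] and [BSS, Sections 2.4, 2.5 and 3.2].
\end{itemize}

We claim that $8$ divides the order of such a loop $Y$. Otherwise $n_1=1$. Then each $\lambda\in\Lambda\setminus O_2(G^+)$ is the only element of $\Lambda$ in $\lambda J$, and so it centralizes $J$. These elements generate a subgroup $L$ which covers $G^+/O_2(G^+)\cong G/J$. But $L\cap G\le C_G(J)\le J$, so $L$ is a $2$-group, a contradiction.

Now let $X$ be a Bruck loop whose order is divisible by none of the numbers in (a), (b) and (c). As $8\nmid|X|$, it has no such section $Y$, so it is soluble. Its direct factor of $2$-power order has order at most $4$, and its direct factor of odd order is a group by Theorem~\ref{Bol}. Hence $X$ is a group.
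\hfill$\Box$

\begin{thebibliography}{KNV}
\bibitem[A]{A} M. Aschbacher, Near subgroups of finite groups, J. Group Theory 1 (1998).
\bibitem[AKP]{AKP} M. Aschbacher, M. K. Kinyon, J. D. Phillips, Finite Bruck loops, Trans. Amer. Math. Soc. 358 (2006).
\bibitem[Ba]{Ba} R. Baer, Nets and groups, Trans. Amer. Math. Soc. 46 (1939).
\bibitem[BS]{BS} B. Baumeister, A. Stein, The finite Bruck loops, J. Algebra 330 (2011).
\bibitem[BSS]{BSS} B. Baumeister, A. Stein, G. Stroth, On Bruck loops of 2-power exponent, J. Algebra 327 (2011). Section numbers refer to the arXiv version of 2009.
\bibitem[Br]{Br} R. H. Bruck, A Survey of Binary Systems, Springer, 1958.
\bibitem[Bu]{Bu} R. P. Burn, Finite Bol loops I, II, III, Math. Proc. Cambridge Philos. Soc. 84 (1978), 89 (1981), 97 (1985).
\bibitem[ChR]{ChR} W. L. Chee, A. Rajah, Moufang loops of odd order $pq^4$, Bull. Malays. Math. Sci. Soc. 37 (2014).
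\bibitem[C]{C} O. Chein, Moufang loops of small order I, Trans. Amer. Math. Soc. 188 (1974).
\bibitem[CR]{CR} O. Chein, A. Rajah, Possible orders of nonassociative Moufang loops, Comment. Math. Univ. Carolin. 41 (2000).
\bibitem[Cs]{Cs} P. Cs\"org\H{o}, Every Moufang loop of odd order has nontrivial nucleus, J. Algebra 603 (2022).
\bibitem[DV]{DV} A. Dr\'apal, P. Vojt\v{e}chovsk\'y, Abelian congruences and solvability in Moufang loops, J. Algebra 624 (2023).
\bibitem[FKP]{FKP} T. Foguel, M. K. Kinyon, J. D. Phillips, On twisted subgroups and Bol loops of odd order, Rocky Mountain J. Math. 36 (2006).
\bibitem[G1]{G1} G. Glauberman, On loops of odd order, J. Algebra 1 (1964).
\bibitem[G2]{G2} G. Glauberman, On loops of odd order II, J. Algebra 8 (1968).
\bibitem[G3]{G3} G. Glauberman, Central elements in core-free groups, J. Algebra 4 (1966).
\bibitem[KNV]{KNV} M. K. Kinyon, G. P. Nagy, P. Vojt\v{e}chovsk\'y, Bol loops and Bruck loops of order $pq$, J. Algebra 473 (2017).
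\bibitem[L]{L} F. Leong, Moufang loops of order $p^4$, Nanta Math. 7 (1974).
\bibitem[LR]{LR} F. Leong, A. Rajah, Moufang loops of odd order $p^\alpha q_1^2\cdots q_n^2r_1\cdots r_m$, J. Algebra 190 (1997).
\bibitem[NR]{NR} H. Niederreiter, K. H. Robinson, Bol loops of order $pq$, Math. Proc. Cambridge Philos. Soc. 89 (1981).
\bibitem[P]{P} M. Purtill, On Moufang loops of order the product of three odd primes, J. Algebra 112 (1988).
\bibitem[R]{R} A. Rajah, Moufang loops of odd order $pq^3$, J. Algebra 235 (2001).
\bibitem[W]{W} C. R. B. Wright, Nilpotency conditions for finite loops, Illinois J. Math. 9 (1965).
\end{thebibliography}

\end{document}
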